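\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\hat{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ret}{G_{\rm ret}}
\newcommand{\adv}{G_{\rm adv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Interacting scalar fields on T-Minkowski noncommutative spacetimes:\\ existence of solutions and classical scattering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical field theory on T-Minkowski spacetimes has so far been developed algebraically, and solved only for free fields. In most of these spacetimes time does not commute with space, and an interaction destroys the initial value problem. I construct the solutions of the classical $\phi^4$ theory with small incoming data on every T-Minkowski spacetime, at finite noncommutativity. The main step is a bound on the Klein--Gordon Green operators, from noncommutative $L^{4/3}$ to $L^4$, whose constant depends on neither the model nor the mass. The Yang--Feldman series then converges. It defines an analytic, symplectic, charge-conserving scattering operator, which tends to the usual one in the commutative limit. In the non-unimodular models the vertex carries definite powers of the modular function, and an example shows that these cannot simply be omitted.
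\end{abstract}

\tableofcontents

\subsection*{Notations used in the paper}
\begin{itemize}
\item The metric is $\eta=\mathrm{diag}(-1,1,1,1)$. For four-vectors I write $y\cdot y'=\eta_{\mu\nu}y^\mu y'^\nu$ and $y^2=y\cdot y$. The mass is $m\ge0$, and $q(y)=y^2+m^2$.
\item A bar denotes complex conjugation, a star the involution of the algebra of fields, a dagger the adjoint of a linear map, and a tilde the Fourier transform. Pairings $\ip{\cdot}{\cdot}$ are antilinear in the first entry.
\item $C$, $C_0$ and $C_*$ are numerical constants. They do not depend on the model, on its parameters or on $m$.
\end{itemize}

\section{Introduction}

The T-Minkowski spacetimes, introduced by Mercati in~\cite{MI}, are defined by the relations
\begin{equation}\label{comm}
[\hat x^\mu,\hat x^\nu]=i\,\theta^{\mu\nu}+i\,(f^{\nu\mu}{}_\rho-f^{\mu\nu}{}_\rho)\,\hat x^\rho .
\end{equation}
They include the $\theta$-, $\varrho$- and lightlike $\kappa$-Minkowski spacetimes. In terms of the matrices $K(k)^\alpha{}_\beta=f^{\alpha\mu}{}_\beta\,k_\mu$, the constraints on $f$ say that
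\begin{equation}\label{constraints}
K(k)\in\mathfrak{so}(3,1),\qquad [K(k),K(l)]=K([k,l]),\qquad\text{where}\quad [k,l]=K(k)l-K(l)k .
\end{equation}
This bracket makes $\R^4$ into a Lie algebra $\mathfrak g$, and $\theta$ is required to be a 2-cocycle on it. The solutions are listed as Cases \textbf{7}--\textbf{21} in~\cite{MI,MII}. Cases \textbf{10}--\textbf{16} and \textbf{19}--\textbf{21} are unimodular. The general arguments below use only~\eqref{constraints}, and not the list.

In~\cite{MII}, classical field theory was set up on all these spacetimes at once, with a Fourier transform, an integral, a differential calculus and invariant actions. That construction is algebraic. Plane waves are formal series, the statements about momentum space are local, and the field equations that are solved are the linear ones. The aim of this paper is to solve an interacting theory, in the same generality.

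\subsection{Field equations with a noncommuting time}

If $\hat x^0$ is not central, a cubic term in the field equation contains time derivatives of all orders. Cauchy data and energy estimates are then unavailable. One can still prescribe an incoming free field and write the Yang--Feldman equation~\cite{YF}. This was proposed for $\theta$-Minkowski by Bahns, Doplicher, Fredenhagen and Piacitelli~\cite{BDFP}, who treat it as a recursion for a formal series. Later work on T-Minkowski~\cite{FM,HM} concerns quantization. In particular, Fabiano and Mercati~\cite{FM} construct the free quantum field in the unimodular models, and treat interactions perturbatively in Cases \textbf{13}--\textbf{15} and \textbf{19}--\textbf{21}.

The analytic results that I know of are of two kinds. Lechner and Verch~\cite{LV} construct Green and scattering operators for equations with a noncommutative time, but their equations are linear. Nonlinear equations are solved in~\cite{DJ,DG,McD}, and sharp-order local smoothing for linear waves is proved in~\cite{LL}, but in these works time is an ordinary parameter. Closest to the present method is the Tomas--Stein theorem of Hong, Lai and Wang~\cite{HLW}, for the sphere on quantum Euclidean spaces. It concerns $f=0$, where momenta add linearly.

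\subsection{Statement of the results}

Let $L^p$ be the noncommutative Lebesgue spaces of the \emph{whole spacetime} (Sec.~\ref{sec:Lp}). Let $\Hh$ be the Hilbert space of square-integrable amplitudes on both sheets of the mass shell, and let $R^\dagger a$ be the free field with amplitude $a\in\Hh$ (Sec.~\ref{sec:green}). I consider the equation
\begin{equation}\label{eom}
(-\square+m^2)\,\Phi+N(\Phi)=0,\qquad
N(\Phi)=\lambda_1\,\Phi\Phi^*\Phi+\tfrac12\lambda_2\,(\Phi^*\Phi\Phi+\Phi\Phi\Phi^*),
\end{equation}
for $\Phi\in L^4$, with real couplings and $\Lambda=|\lambda_1|+|\lambda_2|>0$.

\medskip\noindent\textbf{Theorem.} \emph{There is a numerical constant $C_*$ such that the following holds on every T-Minkowski spacetime and for every $m\ge0$. Put $\delta=(24\,C_*\Lambda)^{-1/2}$.}
\begin{enumerate}
\item[\bf A.] \emph{Free fields and the retarded and advanced Green operators satisfy}
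\begin{equation}\label{main}
\|R^\dagger a\|_4\le \sqrt{C_*}\,\|a\|_\Hh,\qquad \|\ret F\|_4,\ \|\adv F\|_4\le C_*\|F\|_{4/3}.
\end{equation}
\item[\bf B.] \emph{If $\|R^\dagger a\|_4<\delta$, Eq.~\eqref{eom} has exactly one solution with $\|\Phi\|_4\le2\delta$ and incoming amplitude $a$. Its perturbation series converges absolutely in $L^4$, and it has an outgoing amplitude $S(a)\in\Hh$. Both amplitudes are determined by norm limits of $\Phi$, Eq.~\eqref{asymp}.}
\item[\bf C.] \emph{The scattering operator $S$ is real-analytic and symplectic, and it is a diffeomorphism from $\{\|R^\dagger a\|_4<\delta/2\}$ onto an open subset of $\Hh$. It conserves the $U(1)$ charge and every additive component of momentum. It is not the identity if $\lambda_1>0$ and $\lambda_2\ge0$.}
\item[\bf D.] \emph{Under the scaling $f\to\ell f$, $\theta\to\ell^2\theta$, $\ell\to0$, the operator $S$ converges strongly to the commutative scattering operator on the ball $\|a\|_\Hh<\delta/\sqrt{C_*}$.}
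\end{enumerate}

In the unimodular models,~\eqref{eom} follows from a T-Poincar\'e-invariant action of the type built in~\cite{MII}. In the other models, the products in~\eqref{eom} contain powers of the modular function when they are written in terms of the fields of~\cite{MII}, see Eq.~\eqref{dressed}. I make no claim of Lorentz invariance for those models.

For $f=\theta=0$, part A is due to Strichartz~\cite{Str} and to Kenig, Ruiz and Sogge~\cite{KRS}, and its use for small-data scattering goes back to Strauss~\cite{Strauss}. What makes it survive the deformation is that convolution by a Lorentz-invariant function on the curved momentum space is an \emph{ordinary} convolution in suitable coordinates. This is an analytic counterpart of the commutativity of coordinate differences found in~\cite{FW,MI}, and of the undeformed two-point functions of~\cite{FM}.

\subsection{Plan of the paper}

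Section~\ref{sec:fourier} makes the Fourier theory global and introduces the spaces $L^p$. Section~\ref{sec:linear} proves part A. Section~\ref{sec:field} proves parts B, C and D, and explains why the non-unimodular vertex needs modular factors. Section~\ref{sec:concl} contains the conclusions. Two proofs, one geometric and one about an oscillatory integral, are given in the Appendices.

\section{Global Fourier theory and integral calculus}\label{sec:fourier}

\subsection{Momentum space}

Momentum space is the connected, simply connected group $\Gr$ with Lie algebra $\mathfrak g$. By~\eqref{constraints}, the affine maps $y\mapsto k+K(k)y$ represent $\mathfrak g$. They integrate to an action $g\cdot y=\xi(g)+\chi(g)y$ of $\Gr$ on $\R^4$, where $\chi(g)$ is a proper orthochronous Lorentz matrix and
\begin{equation}\label{cocycle}
\xi(gh)=\xi(g)+\chi(g)\,\xi(h).
\end{equation}
These are the functions $\xi$ and $\chi$ of the differential calculus of~\cite{MII}, now defined on the whole group. Appendix~\ref{app:A} proves that
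\begin{quote}
\emph{$\Gr$ is solvable, and $\xi$ is a diffeomorphism of $\Gr$ onto an open set $\Omega\subset\R^4$. If $\Gr$ is unimodular, then $\Omega=\R^4$.}
\end{quote}
I identify $\Gr$ with $\Omega$, and write $q$ also for the function $q(\xi(g))$, which is the symbol of $-\square+m^2$. Left translations are volume-preserving affine maps, so $dg=d^4\xi$ is a left Haar measure. The modular function $\T$ is defined as in~\cite{MII}, so that $\T dg$ is a right Haar measure. The intermediate measure
\begin{equation}
d\nu=\T^{1/2}dg
\end{equation}
is invariant under $g\mapsto g^{-1}$.

\subsection{Noncommutative Lebesgue spaces}\label{sec:Lp}

The central extension defined by $\theta$ integrates to a smooth cocycle $c:\Gr\times\Gr\to U(1)$, which can be normalized so that $c(e,g)=c(g,e)=c(g,g^{-1})=1$. The plane waves are the unitaries $(\E(g)\psi)(h)=c(g,g^{-1}h)\,\psi(g^{-1}h)$ on $L^2(\Gr,dg)$. They satisfy
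\begin{equation}
\E(g)\E(h)=c(g,h)\,\E(gh),\qquad \E(g)^*=\E(g^{-1}).
\end{equation}
Let $\M$ be the von Neumann algebra that they generate. It is a direct summand of the group von Neumann algebra of the extension of $\Gr$ by $U(1)$, so the standard theory~\cite[Sec.~VII.3]{Tak} applies. The integral of~\cite{MII}, which sends $\int u(g)\E(g)\,dg$ to $u(e)$, is the Plancherel weight $\omega$ of $\M$ (compare~\cite{PW} for $\kappa$-Minkowski).

Let $L^p$, $1\le p\le\infty$, be the Haagerup spaces of $\M$, let $D$ be the density of $\omega$, and let $\tr$ be the canonical functional on $L^1=\M_*$. In the unimodular case one may put $D=1$ and $\tr=\omega$, and then $\|\Phi\|_p^p=\int|\Phi|^p\,d^4\hat x$. I use the following facts~\cite{Terp1,Terp2}; see also~\cite{CS} for group algebras.
\begin{itemize}
\item H\"older's inequality holds, the involution is isometric, and $\tr$ is cyclic. The pairing $\ip\Phi\Psi=\tr(\Phi^*\Psi)$ identifies $L^{p'}$ with the dual of $L^p$, where $p<\infty$ and $1/p+1/p'=1$.
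\item For $u\in C_c^\infty(\Gr)$,
\begin{equation}\label{jp}
j_p(u)=D^{1/2p}\Big(\int u(g)\E(g)\,d\nu\Big)D^{1/2p}\in L^p,\qquad D^s\E(g)=\T(g)^{-s}\E(g)D^s .
\end{equation}
For $p<2$ this uses the fact that $u$ is a finite sum of twisted convolutions of test functions~\cite{DM}.
\item The $L^p$ form a complex interpolation scale, $L^p=[\M,\M_*]_{1/p}$, in which the elements $j_p(u)$ are identified for all $p$~\cite{Terp2}. By reiteration, $L^{4/3}=[L^2,L^1]_{1/2}$ and $L^4=[L^2,L^\infty]_{1/2}$.
\end{itemize}

For $p<\infty$ the elements $j_p(u)$ are dense in $L^p$. Indeed, their closure is stable under left and right multiplication by plane waves, so it equals $zL^p$ for a central projection $z$, and $1-z$ annihilates every $j_\infty(u)$. I will usually write $u$ for $j_p(u)$ and $\|u\|_p$ for its norm. Norms of $u$ as an ordinary function are written $\|u\|_{L^p(\nu)}$.

From~\eqref{jp} and the definition of $\omega$ one gets the Plancherel formula
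\begin{equation}\label{planch}
\ip{j_p(u)}{j_{p'}(u')}=\int\bar u\,u'\,d\nu .
\end{equation}
The Fourier transform of $\Phi\in L^p$ is the distribution $\tilde\Phi$ on $\Gr$ defined by $\int\bar u\,\tilde\Phi\,d\nu=\ip{j_{p'}(u)}{\Phi}$. It determines $\Phi$, and it respects the identifications of the interpolation scale, because these are defined through the same pairing. It is isometric from $L^2$ to $L^2(\nu)$. For $F\in L^1$ it is the continuous function $\tilde F(g)=\tr(\E(g)^*F)$. The transform of $\Phi^*$ is $\overline{\tilde\Phi(g^{-1})}$. Finally, interpolation gives
\begin{equation}\label{interp}
\|u\|_4^2\le\|u\|_2\,\|u\|_\infty\le\|u\|_{L^2(\nu)}\|u\|_{L^1(\nu)} .
\end{equation}

\section{Green operators}\label{sec:linear}

\subsection{Lorentz-invariant multipliers}

Let $w$ be a bounded continuous function on $\R^4$, invariant under the proper orthochronous Lorentz group. Suppose that its ordinary Fourier transform $\check w(x)=\int w(y)e^{ix\cdot y}d^4y$, a tempered distribution, is a bounded function. I claim that, for all $F,F'\in L^1\cap L^2$,
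\begin{equation}\label{transfer}
\Big|\int w(\xi(g))\,\overline{\tilde F(g)}\,\tilde F'(g)\,d\nu\Big|\le\sup|\check w|\;\|F\|_1\|F'\|_1 .
\end{equation}
The proof passes from a multiplier to a two-point kernel by amenability, as in the transference of Fourier to Schur multipliers~\cite{CS}. Multipliers built from a cocycle with values in a Euclidean space were studied in~\cite{JMP}.

Since $\M$ acts standardly on $L^2(\Gr)$, there are vectors $\alpha,\beta$ with $\overline{\tilde F(g)}=\ip{\beta}{\E(g)\alpha}$ and $\|\alpha\|\|\beta\|=\|F\|_1$, and likewise for $F'$. The cocycle cancels in the tensor product $\pi$ of $\E$ with its complex conjugate, so $\pi$ is a true unitary representation. Hence
\begin{equation}
v(g):=\overline{\tilde F(g)}\,\tilde F'(g)=\ip{B}{\pi(g)A},\qquad\|A\|\|B\|=\|F\|_1\|F'\|_1,
\end{equation}
for suitable vectors $A$ and $B$. Take $\zeta\in C_c(\Gr)$ with $\zeta\ge0$ and $\int\zeta^2dg=1$, and consider
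\begin{equation}\label{Idef}
I_\zeta=\iint w(\xi(h^{-1}k))\,v(h^{-1}k)\,\zeta(h)\,\zeta(k)\,dh\,dk .
\end{equation}
Equation~\eqref{cocycle} gives $\xi(h^{-1}k)=\chi(h)^{-1}(\xi(k)-\xi(h))$, and the Lorentz matrix drops out of $w$. Therefore
\begin{equation}
I_\zeta=\iint w(\xi(k)-\xi(h))\,\big\langle\zeta(h)\pi(h)B,\ \zeta(k)\pi(k)A\big\rangle\,d^4\xi(h)\,d^4\xi(k).
\end{equation}
Because $\xi$ is injective, this is a matrix element of the ordinary convolution by $w$ between two Hilbert-space-valued functions on $\R^4$, of $L^2$ norms $\|B\|$ and $\|A\|$. Thus $|I_\zeta|\le\sup|\check w|\,\|A\|\|B\|$.

On the other hand, substituting $k=hg$ in~\eqref{Idef} gives
\begin{equation}
I_\zeta=\int w(\xi(g))\,v(g)\,\varphi_\zeta(g)\,d\nu,\qquad\varphi_\zeta(g)=\T(g)^{-1/2}\int\zeta(h)\zeta(hg)\,dh .
\end{equation}
Here $\varphi_\zeta$ is a diagonal matrix element of the right regular representation, so $0\le\varphi_\zeta\le1$. A solvable group is amenable, so there is a sequence of functions $\zeta$ along which $\varphi_\zeta\to1$ pointwise. Since $v\in L^1(\nu)$, dominated convergence proves~\eqref{transfer}.

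The basic example is Schwinger's proper-time evolution~\cite{Schw}. For $s>0$,
\begin{equation}\label{gauss}
w=e^{-isq}\qquad\Rightarrow\qquad\check w(x)=-\frac{i\pi^2}{s^2}\,e^{-ism^2+ix^2/4s}.
\end{equation}
By~\eqref{transfer} and duality, $\|e^{-isq}u\|_\infty\le\pi^2s^{-2}\|u\|_1$ for test functions $u$. This is the commutative dispersive estimate, with the same constant.

\subsection{Integrals over proper time}\label{sec:proper}

For a bounded interval $J\subset\R$, let $\Gamma_J$ multiply Fourier transforms by the smooth function $\int_Je^{-isq}ds$. I will show that
\begin{equation}\label{GammaJ}
\|\Gamma_JF\|_4\le C_0\|F\|_{4/3},
\end{equation}
with $C_0$ independent of $J$. By splitting $J$ at $0$, taking adjoints and passing to limits on test functions, it is enough to treat compact $J\subset(0,\infty)$.

I use an analytic family, as in~\cite{Str,KRS}. For $0\le\re z\le2$ and $F,F'\in L^1\cap L^2$, put
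\begin{equation}
w_z=z(z-2)\,e^{z^2}\int_Js^{z-1}e^{-isq}\,ds,\qquad B_z(F,F')=\int w_z\,\overline{\tilde F}\,\tilde F'\,d\nu .
\end{equation}
This is analytic in $z$ and bounded on the strip. Appendix~\ref{app:B} proves that, for all real $\alpha,\beta$ and $\tau\neq0$,
\begin{equation}\label{osc}
\Big|\int_Js^{i\tau-1}e^{-i\alpha s+i\beta/s}\,ds\Big|\le C\,(1+|\tau|^{-1}).
\end{equation}
On both boundary lines, the prefactor $z(z-2)e^{z^2}$ times $1+|\im z|^{-1}$ is bounded.

On the line $z=i\tau$, Eq.~\eqref{osc} with $\alpha=q$ and $\beta=0$ gives $\sup|w_z|\le C$. By Plancherel, $|B_z(F,F')|\le C\|F\|_2\|F'\|_2$.

On the line $z=2+i\tau$, the factor $s^{-2}$ in~\eqref{gauss} turns $\check w_z(x)$ into a multiple of the integral~\eqref{osc}, with $\alpha=m^2$ and $\beta=x^2/4$. So $\sup|\check w_z|\le C$, and~\eqref{transfer} gives $|B_z(F,F')|\le C\|F\|_1\|F'\|_1$.

Interpolation of analytic families~\cite{CJ}, with $[L^2,L^1]_{1/2}=L^{4/3}$, now yields $|B_1(F,F')|\le C\|F\|_{4/3}\|F'\|_{4/3}$. Since $w_1$ is a numerical multiple of the symbol of $\Gamma_J$, duality and density give~\eqref{GammaJ}.

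To reach unbounded intervals, let $u$ be a test function and let $J\subset[T,2T]$ or $J\subset[-2T,-T]$. The dispersive estimate gives $\|\Gamma_Ju\|_\infty\le\pi^2T^{-1}\|u\|_1$. The symbol of $\Gamma_J$ is bounded by $\min(T,2/|q|)$, whose square has integral $8T$ with respect to $q$. Inside a fixed compact set, the region $c\le q\le c+c'$ has volume $O(c')$ uniformly in $c$, as one sees by integrating first over the spatial components of $\xi$. So $\|\Gamma_Ju\|_2\le M\,T^{1/2}\sup|u|$, where $M$ depends only on a compact set containing the support of $u$ and on the maximum of $\T$ there. By~\eqref{interp} and summation over dyadic intervals,
\begin{equation}\label{tail}
\|\Gamma_Ju\|_4\le C\,T^{-1/4}\big(M\,\sup|u|\;\|u\|_1\big)^{1/2}\qquad\text{whenever }J\cap(-T,T)=\emptyset .
\end{equation}
Combining this with~\eqref{GammaJ} and density gives the following conclusion. \emph{For every $F\in L^{4/3}$, $\Gamma_JF$ converges in $L^4$ when the endpoints of $J$ tend to infinity. Thus $\Gamma_J$ is defined and satisfies~\eqref{GammaJ} for all intervals, and $\Gamma_{(t,\infty)}F\to0$, $\Gamma_{(-\infty,-t)}F\to0$ in $L^4$ as $t\to+\infty$.}

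\subsection{Free fields and propagators}\label{sec:green}

Let $\Sigma=\{q=0\}\subset\Gr$ be the mass shell, and set
\begin{equation}
d\sigma=\delta(q)\,d\nu=\T^{1/2}\frac{d^3\xi}{2|\xi^0|},\qquad\Hh=L^2(\Sigma,d\sigma),\qquad\varepsilon=\operatorname{sign}\xi^0 .
\end{equation}
I write $a_\pm$ for the parts of $a\in\Hh$ on which $\varepsilon=\pm1$. In the commutative case, $\Hh$ is the space of Cauchy data $H^{1/2}\times H^{-1/2}$, with homogeneous norms if $m=0$.

Let $R$ be the restriction of test functions to $\Sigma$. The symbol of $\Gamma_\R$ is $2\pi\delta(q)$, so $2\pi\|Ru\|_\Hh^2=\ip u{\Gamma_\R u}\le C_0\|u\|_{4/3}^2$. Therefore $R$ extends to a bounded map $L^{4/3}\to\Hh$ with dense range, and
\begin{equation}
\Gamma_\R=2\pi R^\dagger R .
\end{equation}
The adjoint $R^\dagger:\Hh\to L^4$ is injective, and $R^\dagger a$ has Fourier transform $a\,\delta(q)$. It is the free field with amplitude $a$.

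The Feynman propagator $(q-i0)^{-1}$ is $i\Gamma_{(0,\infty)}$. The principal value of $1/q$ is the Hermitian operator $P=\frac i2\big(\Gamma_{(0,\infty)}-\Gamma_{(-\infty,0)}\big)$. The usual formulas for the propagators in momentum space read
\begin{equation}\label{props}
i\Gamma_{(0,\infty)}=P+i\pi R^\dagger R,\qquad\ret=P+i\pi R^\dagger\varepsilon R,\qquad\adv=P-i\pi R^\dagger\varepsilon R .
\end{equation}
All three are right inverses of $q$, in the sense of distributions on $\Gr$. This is true on test functions and extends by continuity. Since $\|P\|\le C_0$ and $\|R\|^2\le C_0/2\pi$, Eq.~\eqref{main} holds with $C_*=3C_0/2$. This proves part A.

\section{Interacting scalar field}\label{sec:field}

\subsection{Action and equation of motion}

Consider the action $-\ip\Phi{q\Phi}-V(\Phi)$, with the two $U(1)$-invariant quartic vertices
\begin{equation}
V(\Phi)=\tfrac12\lambda_1\tr(\Phi^*\Phi\Phi^*\Phi)+\tfrac12\lambda_2\tr(\Phi^*\Phi^*\Phi\Phi).
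\end{equation}
By cyclicity, the derivative of $V$ in the direction $X$ is $2\re\ip X{N(\Phi)}$. Variation by test functions gives~\eqref{eom}, which means $q\tilde\Phi+\widetilde{N(\Phi)}=0$ in the sense of distributions. H\"older's inequality gives
\begin{equation}\label{holder}
\|N(\Phi)\|_{4/3}\le\Lambda\|\Phi\|_4^3,\qquad
\|N(\Phi)-N(\Phi')\|_{4/3}\le3\Lambda\max(\|\Phi\|_4,\|\Phi'\|_4)^2\,\|\Phi-\Phi'\|_4 .
\end{equation}

To compare with~\cite{MII}, write $\Phi=D^{1/8}\phi D^{1/8}$, and let $\T^s\triangleright$ multiply Fourier transforms by $\T^s$. By~\eqref{jp},
\begin{equation}\label{dressed}
\Phi\Phi^*\Phi=D^{3/8}\,\big[(\T^{1/4}\triangleright\phi)\;\phi^*\;(\T^{-1/4}\triangleright\phi)\big]\,D^{3/8},
\end{equation}
and the other cubic terms carry the same factors in the same positions. The kinetic term is the integral of $\psi^*(-\square+m^2)\psi$, with $\psi=\T^{-1/4}\triangleright\phi$. This is the free action of~\cite{MII} for the choice $\alpha=\beta=1$ made there. In the unimodular models $\T=1$, and $\Phi=\phi=\psi$.

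\subsection{Solution of the Yang--Feldman equation}\label{sec:YF}

A field $\Phi\in L^4$ has \emph{incoming amplitude} $a\in\Hh$ if
\begin{equation}\label{YF}
\Phi=R^\dagger a-\ret N(\Phi).
\end{equation}
Such a field solves~\eqref{eom}. By~\eqref{props}, it also satisfies
\begin{equation}\label{out}
\Phi=R^\dagger b-\adv N(\Phi),\qquad b=a-2\pi i\,\varepsilon RN(\Phi)\in\Hh,
\end{equation}
and $b$ is its \emph{outgoing amplitude}.

Let $\|R^\dagger a\|_4<\delta$. On the ball $\|\Phi\|_4\le2\delta$, Eqs.~\eqref{main} and~\eqref{holder} show that the right-hand side of~\eqref{YF} has norm at most $\delta+8C_*\Lambda\delta^3=4\delta/3$, and Lipschitz constant at most $12C_*\Lambda\delta^2=1/2$. So there is exactly one solution $\Phi(a)$ in this ball, and I define $S(a)=b$. Since $\|\ret N(\Phi)\|_4$ and $\|\adv N(\Phi)\|_4$ are at most $\|\Phi\|_4/6$,
\begin{equation}\label{sizes}
\|\Phi(a)\|_4\le\tfrac65\|R^\dagger a\|_4,\qquad\|R^\dagger S(a)\|_4\le\tfrac75\|R^\dagger a\|_4 .
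\end{equation}

The analytic implicit function theorem shows that $\Phi(a)$ and $S(a)$ are real-analytic in $a$. The expansion of $\Phi$ in tree diagrams is dominated in $L^4$, term by term, by the power series in $y=\|R^\dagger a\|_4$ of the solution of $x=y+C_*\Lambda x^3$. That series has radius of convergence $2/(3\sqrt{3C_*\Lambda})>\delta$. The tree expansion therefore converges absolutely, and its sum is $\Phi(a)$.

Real fields are included. On $\Sigma$, the inversion $\xi(g^{-1})=-\chi(g)^{-1}\xi(g)$ reverses $\varepsilon$, because $\chi$ is orthochronous. Hence $\ret$ commutes with the involution, and so does $N$. If $a(g^{-1})=\overline{a(g)}$, uniqueness gives $\Phi=\Phi^*$, and~\eqref{eom} becomes $(-\square+m^2)\Phi+(\lambda_1+\lambda_2)\Phi^3=0$.

\subsection{Asymptotic condition}

There are no surfaces $x^0=\text{const}$ on which to compare $\Phi$ with a free field, but the comparison can be made in proper time. Let $\Phi\in L^4$ be any solution of~\eqref{eom}, of any size, and write $N=N(\Phi)$. The field $\Phi^+=\Phi+i\Gamma_{(0,\infty)}N$ is annihilated by $q$, and so it is unchanged when its Fourier transform is multiplied by $e^{-itq}$. Therefore
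\begin{equation}
e^{-itq}\Phi=\Phi^+-i\Gamma_{(t,\infty)}N .
\end{equation}
By Sec.~\ref{sec:proper}, this converges in $L^4$ to $\Phi^+$ as $t\to+\infty$, and to $\Phi^-=\Phi^+-2\pi iR^\dagger RN$ as $t\to-\infty$. I claim that \emph{$\Phi$ has incoming amplitude $a$ and outgoing amplitude $b$ if and only if}
\begin{equation}\label{asymp}
\lim_{t\to+\infty}e^{-itq}\Phi=R^\dagger(a_++b_-),\qquad\lim_{t\to-\infty}e^{-itq}\Phi=R^\dagger(b_++a_-).
\end{equation}
Indeed, put $r=RN$. By~\eqref{props}, $\Phi+\ret N=\Phi^+-2\pi iR^\dagger r_-$. If~\eqref{YF} and~\eqref{out} hold, then $b_\pm=a_\pm\mp2\pi ir_\pm$, and both limits follow. Conversely, subtracting the two equations~\eqref{asymp} and using the injectivity of $R^\dagger$ gives $b_\pm=a_\pm\mp2\pi ir_\pm$. The first of them then gives $\Phi+\ret N=R^\dagger a$. This completes the proof of part B.

\subsection{Scattering operator and conservation laws}

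The construction of Sec.~\ref{sec:YF} also works with $\adv$ in place of $\ret$, and gives an analytic map $\check S$ from outgoing to incoming amplitudes. By uniqueness, $S(a)=b$ is equivalent to $\check S(b)=a$ whenever $\|R^\dagger a\|_4$ and $\|R^\dagger b\|_4$ are both less than $\delta$. With~\eqref{sizes}, this shows that $S$ is a diffeomorphism from $\{\|R^\dagger a\|_4<\delta/2\}$ onto an open set.

The conservation laws follow from the average of~\eqref{YF} and~\eqref{out},
\begin{equation}\label{mid}
\tfrac12R^\dagger(a+b)=\Phi+PN(\Phi).
\end{equation}

The symplectic form is $\im\ip u{\varepsilon u'}$. Let $u$ be a variation of $a$, let $v$, $X$ and $Z$ be the induced variations of $b$, $\Phi$ and $N(\Phi)$, and put $w=(u+v)/2$. Then $u=w+\pi i\varepsilon RZ$, $v=w-\pi i\varepsilon RZ$ and $R^\dagger w=X+PZ$. For a second variation, denoted by primes, one finds
\begin{equation}
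\im\ip v{\varepsilon v'}-\im\ip u{\varepsilon u'}=2\pi\re\big(\ip Z{X'+PZ'}-\ip{X+PZ}{Z'}\big)=0 .
\end{equation}
The terms with $P$ cancel because $P$ is Hermitian. The others cancel because $2\re\ip X{Z'}$ is the Hessian of $V$, which is symmetric. So $S$ is symplectic.

Now let $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ is a real constant and $\kappa_1$ is an additive component of momentum, that is, a continuous homomorphism $\Gr\to\R$. If $a$ and $\kappa a$ belong to $\Hh$, then so does $\kappa b$, and
\begin{equation}\label{cons}
\int_\Sigma\varepsilon\,\kappa\,|b|^2\,d\sigma=\int_\Sigma\varepsilon\,\kappa\,|a|^2\,d\sigma .
\end{equation}
For $\kappa=1$ this is the $U(1)$ charge. Since $\Gr$ is solvable, there is always at least one nonzero $\kappa_1$. On $\theta$-Minkowski every component of $\xi$ is additive, and~\eqref{cons} is the conservation of energy and momentum.

To prove~\eqref{cons}, let $\alpha_t$ multiply Fourier transforms by $e^{it\kappa}$. It is a constant phase times an automorphism of $\M$ that preserves $\omega$. So it acts isometrically on each $L^p$, preserves $V$, and commutes with $N$, $P$, $R$ and $R^\dagger$. By uniqueness, $\alpha_t\Phi=\Phi(\alpha_ta)$ and $\alpha_tb=S(\alpha_ta)$. Both are differentiable in $t$, so $\kappa b\in\Hh$. Writing $N=N(\Phi)$ and using~\eqref{out} and~\eqref{mid}, the difference of the two sides of~\eqref{cons} is
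\begin{equation}
\re\ip{\kappa(a+b)}{\varepsilon(b-a)}=2\pi\re\ip{i\kappa(a+b)}{RN}=4\pi\,\frac d{dt}\Big|_{t=0}\re\ip{\alpha_t\Phi+\alpha_tPN}{N}.
\end{equation}
The first term is $2\pi\frac d{dt}V(\alpha_t\Phi)=0$. The second vanishes because $\re\ip{\alpha_tPN}N$ is an even function of $t$.

Finally, $S(a)=a-2\pi i\,\varepsilon RN(R^\dagger a)+O(\|a\|_\Hh^5)$, and
\begin{equation}
\ip a{RN(R^\dagger a)}=\lambda_1\|R^\dagger a\|_4^4+\lambda_2\|(R^\dagger a)^2\|_2^2 .
\end{equation}
If $\lambda_1>0$ and $\lambda_2\ge0$, this is positive for every $a\neq0$, so the scattering is nontrivial. This proves part C.

\subsection{Commutative limit}

Replace $f$ by $\ell f$ and $\theta$ by $\ell^2\theta$, keeping $m$ and the couplings fixed. In the coordinates $y=\xi$, momentum space becomes $\Omega/\ell$. The product is $y+\chi(\ell y)y'$, the cocycle is $c(\ell y,\ell y')$, and the modular function is $\T_\ell(y)=\T(\ell y)$. As $\ell\to0$, the domain exhausts $\R^4$, and these functions converge locally uniformly to $y+y'$, $1$ and $1$. The value $\ell=0$ is ordinary Minkowski spacetime. I embed $\Hh_\ell$ isometrically in $\Hh_0$ by multiplying by $\T_\ell^{1/4}$ and extending by zero. The precise form of part D is
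\begin{equation}\label{limit}
a_\ell\in\Hh_\ell,\quad a_\ell\to a\ \text{ in }\Hh_0,\quad\|a\|<\delta/\sqrt{C_*}\qquad\Longrightarrow\qquad S_\ell(a_\ell)\to S_0(a)\ \text{ in }\Hh_0 .
\end{equation}

The fields belong to different algebras, so a notion of convergence is needed. Write $\Phi_\ell\rightsquigarrow\Phi_0$ if, for every $\epsilon>0$, there is $u\in C_c^\infty(\R^4)$ such that
\begin{equation}
\|\Phi_0-u\|_{4,0}<\epsilon,\qquad\limsup_{\ell\to0}\|\Phi_\ell-u\|_{4,\ell}<\epsilon ,
\end{equation}
where the second index specifies the model. This notion is stable under sums and under limits that are uniform in $\ell$. Call a family of test functions $u_\ell$ \emph{regular} if the supports lie in a fixed compact set, $u_\ell\to u_0$ uniformly, and $\|u_\ell\|_{1,\ell}$ is bounded. The proof has three steps.

\emph{Propagators.} If $u_\ell$ is regular, then $\Gamma_Ju_\ell\rightsquigarrow\Gamma_Ju_0$ for every interval $J$. For bounded $J$ this follows from the last bound in~\eqref{interp}. For unbounded $J$ it then follows from~\eqref{tail}, which is uniform on regular families. Also $R_\ell u_\ell\to R_0u_0$ in $\Hh_0$, since $d^3\xi/|\xi^0|$ is locally finite on the shell.

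\emph{Free fields.} For fixed test functions $u,u'$, the Fourier transforms of $j_2(u)j_2(u')\in L^1$ are twisted convolutions, weighted by powers of $\T_\ell$. They form a regular family, whose limit is the ordinary convolution $u*u'$. The restrictions of such convolutions to the shell span a dense subspace of $\Hh_0$. Now use $R^\dagger R=\Gamma_\R/2\pi$, the first step and the uniform bound~\eqref{main}. They show that $a_\ell\to a$ implies $R_\ell^\dagger a_\ell\rightsquigarrow R_0^\dagger a$.

\emph{Nonlinear term.} For fixed test functions $u_1,u_2,u_3$, the Fourier transform of $j_4(u_1)j_4(u_2)j_4(u_3)$ converges uniformly, with supports in a fixed compact set. By~\eqref{jp}, its image under $j_1$ is $j_2(u_1)j_\infty(u_2)j_2(u_3)$, which is bounded in $L^1$. So it is a regular family, and the same holds with adjoints inserted. Together with~\eqref{props}, the uniform bounds~\eqref{main} and~\eqref{holder}, and the first two steps, this gives
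\begin{equation}\label{Nlimit}
\Phi_\ell\rightsquigarrow\Phi_0\quad\Longrightarrow\quad R_\ell N(\Phi_\ell)\to R_0N(\Phi_0),\qquad G_{{\rm ret},\ell}N(\Phi_\ell)\rightsquigarrow G_{{\rm ret},0}N(\Phi_0).
\end{equation}

By induction, every Picard iterate of~\eqref{YF} converges in the sense of $\rightsquigarrow$. The contraction constant is $1/2$ for all small $\ell$, so the iterates approach the solutions uniformly in $\ell$. Hence $\Phi_\ell(a_\ell)\rightsquigarrow\Phi_0(a)$. Equations~\eqref{out} and~\eqref{Nlimit} then give~\eqref{limit}.

\subsection{Role of the modular factors}

One may ask whether the factors $\T^{\pm1/4}$ in~\eqref{dressed} are only an artefact of the method. On lightlike $\kappa$-Minkowski (Case \textbf{7} with $\zeta^{(7)}=0$), the plain vertex fails at the first step. Consider free fields $\psi=\int a\,\delta(q)\,\E\,dg$, with the norm $\big(\int|a|^2\delta(q)\,dg\big)^{1/2}$ that corresponds to the norm of $\Hh$. \emph{The vertex $\omega(\psi^*\psi\psi^*\psi)$ is unbounded on the unit ball of such fields.}

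In this model $\theta=0$ and $K(k)y=(n\cdot y)k-(k\cdot y)n$, with $n$ null. Choose a null vector $o$ with $n\cdot o=1$, and use the coordinate $Y=y+o$. The vector field generated by $k$ is $K(k)Y+(k\cdot o)n$, and $\Omega=\{n\cdot Y>0\}$. The stabilizer of the point $Y=0$ has Lie algebra $o^\perp$. Its identity component $\mathcal B$ is a closed three-dimensional subgroup that acts on $Y$ by Lorentz transformations. It contains $g_t=\exp(to)$, and $\chi(g_t)o=e^to$. Therefore
\begin{equation}
g_t^{-1}\Sigma=\{Y\in\Omega:\ (Y-e^{-t}o)^2+m^2=0\}.
\end{equation}
As $t\to\infty$, this tends to the hypersurface $Y^2+m^2=0$. Near any of its points $g_0\in\Omega$, that hypersurface coincides with the coset $\mathcal Bg_0$.

Take a nonnegative test function $u$, positive at $g_0$ and supported close to it, and define
\begin{equation}
d\beta_t=u\;\delta\big((Y-e^{-t}o)^2+m^2\big)\,d^4Y,\qquad\psi_t=\E(g_t)\int\E\,d\beta_t .
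\end{equation}
Each $\psi_t$ is a free field, and by left invariance its norm stays bounded as $t\to\infty$. The unitary $\E(g_t)$ cancels in $\psi_t^*\psi_t$. So $\omega(\psi_t^*\psi_t\psi_t^*\psi_t)$ is the squared $L^2(dg)$ norm of $\beta_t^\sharp*\beta_t$, where $\sharp$ denotes the image under inversion, and it is infinite if there is no square-integrable density. These measures converge weakly to $\beta_\infty^\sharp*\beta_\infty$. The limit is a nonzero positive measure carried by the subgroup $g_0^{-1}\mathcal Bg_0$, which has zero Haar measure. If the $L^2$ norms were bounded along a subsequence, the limit would have an $L^2$ density. Hence the vertex diverges along $\psi_t$.

\section{Conclusions}\label{sec:concl}

The classical $\phi^4$ theory has solutions and a scattering operator on every T-Minkowski spacetime, whether or not time commutes with space. The admissible size of the incoming data is the same for all models, all values of the deformation parameters and all masses. No cutoff is put on the interaction, and no expansion in the noncommutativity is made. The reason is that the propagator can be estimated by a commutative computation, while the vertex, which does depend on the deformation, is controlled by H\"older's inequality.

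Several questions remain open. Existence and uniqueness are proved only for fields that are small in $L^4$. I have not proved covariance of $S$ under finite quantum Poincar\'e transformations, which would require group-valued amplitudes. In the non-unimodular models I used the connected momentum group, without the second sector of plane waves introduced in~\cite{DLM}, and the vertex~\eqref{dressed}. Dirac and gauge theories contain factors $\xi_\mu$ in their propagators or vertices. These are not Lorentz scalars, so~\eqref{transfer} does not apply to them as it stands.

\section*{Appendices}
\appendix

\section{Global structure of momentum space}\label{app:A}

The group $\Gr$ is a flat Lorentzian Lie group, and the facts needed here belong to the theory of such groups~\cite{AM,BL}. For the unimodular T-Minkowski models see also~\cite{FM}. I give a direct proof.

The map $\xi$ is the orbit map of the origin, and its differential at $e$ is the identity. So $\Omega$ is open, and $\xi$ is a covering $\Gr\to\Gr/\Gamma\cong\Omega$, where the stabilizer $\Gamma$ is discrete. It remains to show that $\Gamma$ is trivial and that $\Gr$ is solvable.

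Suppose first that $\Gr$ is unimodular. The polynomial $d(y)=\det\big(k\mapsto k+K(k)y\big)$ satisfies $d(0)=1$ and $d(g\cdot y)=(\det\mathrm{Ad}\,g)^{-1}d(y)=d(y)$. It equals $1$ on $\Omega$, and hence everywhere. So all orbits are open, and $\Omega=\R^4$. A connected covering of $\R^4$ is trivial. Moreover, a nonzero semisimple subalgebra of $\mathfrak g$ would have a fixed point by Whitehead's lemma, and $d$ would vanish there. Thus $\mathfrak g$ is solvable.

Suppose now that $\Gr$ is not unimodular. By the Levi decomposition, a four-dimensional Lie algebra that is not solvable is the direct sum of a simple one and $\R$, and this is unimodular. So $\mathfrak g$ is solvable. By Lie's theorem in $\mathfrak{sl}(2,\mathbb C)$, the matrices $\chi(g)$ preserve a null line $\R n$, and hence also the hyperplane $n^\perp$. Let $\Gr_0$ and $\Gr_1$ be the stabilizers of the sets $n^\perp$ and $\R n$ under the affine action. Then $\Gamma\subset\Gr_1\subset\Gr_0$, and the Lie algebras of $\Gr_0$ and $\Gr_1$ are $n^\perp$ and $\R n$.

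I use three times the fact that a closed subgroup of a connected Lie group is connected if the quotient is simply connected.
\begin{itemize}
\item $\Gr/\Gr_0$ is an open orbit in the line $\R^4/n^\perp$, and so it is an interval. Hence $\Gr_0$ is connected.
\item $\Gr_0/\Gr_1$ is an open orbit in the Euclidean plane $n^\perp/\R n$, on which $\Gr_0$ acts by isometries. Such an orbit is complete, so it is the whole plane. Hence $\Gr_1$ is connected.
\item $\Gr_1/\Gamma$ is an open orbit in the line $\R n$, and so it is an interval. Hence $\Gamma$ is connected.
\end{itemize}
Being discrete and connected, $\Gamma$ is trivial.

\section{Calculation of the bound on the oscillatory integral}\label{app:B}

With $s=e^t$, the integral in~\eqref{osc} becomes $\int e^{i\vartheta(t)}dt$ over an interval, where
\begin{equation}
\vartheta(t)=\tau t-\alpha e^t+\beta e^{-t}.
\end{equation}
Put $\mu(t)=|\alpha|e^t+|\beta|e^{-t}$. This function is convex, so $I=\{\mu<1\}$ is an interval, possibly empty.

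On $I$ one has $|e^{i\vartheta(t)}-e^{i\tau t}|\le\mu(t)$. Each of the two terms of $\mu$ is an exponential bounded by $1$ on $I$, so $\int_I\mu\,dt\le2$. The integral of $e^{i\tau t}$ over any bounded interval is at most $2/|\tau|$ in modulus. The contribution of $I$ is therefore at most $2+2/|\tau|$.

The complement of $I$ consists of at most two intervals, on which $\mu\ge1$. If $\alpha\beta\le0$ then $|\vartheta''|=\mu$, and if $\alpha\beta\ge0$ then $|\vartheta'''|=\mu$. Van der Corput's lemma~\cite[Ch.~VIII, Prop.~2]{Stein} states that, if $k\ge2$ and $|\vartheta^{(k)}|\ge1$ on an interval, the integral of $e^{i\vartheta}$ over that interval is bounded by a constant depending only on $k$. This bounds the two remaining contributions and proves~\eqref{osc}.

\end{document}
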